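\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\GA}{\mathbb A}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{center}
{\LARGE\bf Complete integrability and general solution}\\[0.3cm]
{\LARGE\bf of the periodic fermionic Toda lattice}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\noindent All rational integrals of motion of the $2m$-periodic generalized
fermionic Toda lattice and of the $2m$-periodic $N=4$ supersymmetric Toda
lattice are determined for every $m\ge2$. The first system is shown to be
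completely integrable. The conjecture of Gribanov, Kadyshevsky and Sorin on the
absence of higher fermionic integrals is proved for both systems. Their general
solution is constructed, to all orders in the fermionic fields, from the theta
functions of two hyperelliptic curves.

\section{Introduction}

The periodic bosonic Toda lattice has long been solved: its integrals of motion
are the coefficients of a hyperelliptic curve, and its solutions are expressed
in theta functions \cite{DT,Kr,vMM}. For supersymmetric Toda lattices, solutions
are known in the case of fixed ends \cite{LS,DLS}, and Lax pairs and Hamiltonian
structures in the infinite case \cite{BS,GKS,GKS3,Gr}. The periodic problem was
taken up by Gribanov, Kadyshevsky and Sorin \cite{GKS} (see also \cite{GKS2}).
For the generalized fermionic Toda lattice of period $2m$ they found a Lax pair
with spectral parameter, an r-matrix, spectral curves, and several families of
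bosonic integrals. Their count of independent bosonic integrals remained
conjectural. They also conjectured that four Hamiltonians linear in the
fermionic fields are the only independent fermionic integrals, and tested this
at $m=2$ in the length dimensions $-3/2$ and $-5/2$. To our knowledge these
questions have stayed open, and the periodic equations have not been solved.

Here we obtain the following results for all $m\ge2$.
\begin{enumerate}
\item The rational integrals of the generalized fermionic Toda lattice are
generated by $4m+1$ bosonic and two fermionic integrals. They form a maximal
Poisson-commutative algebra (Theorem \ref{T1}).
\item The rational integrals of the $N=4$ lattice are also found. Every
fermionic one is a combination of the four linear Hamiltonians whose
coefficients are rational bosonic integrals (Theorem \ref{T2}). This proves the
conjecture.
\item The initial value problem for both systems is solved for generic bosonic
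and arbitrary fermionic initial data (Theorem \ref{T3}).
\end{enumerate}
The underlying fact is that the fermionic degrees of freedom are attached to
the intersection points of the two bosonic spectral curves.

Several tools are borrowed. The study of integrals through their lowest-order
terms goes back to Poincar\'e. Section 2.2 uses the periodic form of the
R-matrix argument of \cite{GKS3} and the representation of a superdeterminant
as a ratio of polynomials \cite{KN,KV}. Section 5 follows Krichever's method
\cite{Kr} and uses a Cauchy kernel of the type introduced in \cite{GO}.
Baker--Akhiezer functions on reducible curves appear in \cite{KrV}, and on
supercurves in \cite{BR}. Our curves are glued by fermionic parameters, and
periodicity requires them to be deformed by nilpotent terms.

We proceed as follows. In section 2, we recall the equations and construct
commuting integrals. Section 3 is devoted to the fermionic modes in a bosonic
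background and to their resonances. In sections 4.1 and 4.2, we classify the
integrals of the two systems. In section 5, we construct the deformed curves
and the solutions, and show that these exhaust the generic solutions.

\section{Periodic generalized fermionic Toda lattice}

\subsection{Equations and symmetries}

We fix $m\ge2$ and take all fields to be $2m$-periodic in $j$. Two systems of
\cite{GKS} will be treated in parallel.

{\it Case A} is the generalized fermionic Toda lattice for the bosonic fields
$c_j,d_j$ and fermionic fields $\gamma_j,\rho_j$,
\begin{equation}\label{toda}
\begin{aligned}
&\partial d_j=d_j(c_j-c_{j-2}),&&
\partial c_j=d_{j+2}-d_j+\gamma_j\rho_{j+1}+\gamma_{j-1}\rho_j,\\
&\partial\gamma_j=\rho_{j+2}-\rho_j,&&
\partial\rho_j=\rho_j(c_j-c_{j-1})+d_{j+1}\gamma_j-d_j\gamma_{j-2}.
\end{aligned}
\end{equation}
With the shift $(\Lambda\psi)_j=\psi_{j+1}$, these equations read
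\begin{equation}\label{lax}
\partial L=[L,L^-],\qquad L=\Lambda^2+\gamma\Lambda+c+L^-,\qquad
L^-=\rho\Lambda^{-1}+d\Lambda^{-2}.
\end{equation}

{\it Case B} is the $N=4$ lattice. Its bosonic fields are $c_j,g_j$, and
\p{toda} is supplemented by
\[
d_j=g_jg_{j-1},\qquad \partial g_j=g_j(c_j-c_{j-1}).
\]
Put $(\chi^1_j,\chi^2_j)=(\rho_j/g_j,\gamma_{j-1})$ for even $j$ and
$(\chi^1_j,\chi^2_j)=(\gamma_{j-1},\rho_j/g_j)$ for odd $j$. Then
$\partial\chi^a_j=g_{j+1}\chi^a_{j+1}-g_{j-1}\chi^a_{j-1}$ and
$\gamma_{j-1}\rho_j=(-1)^jg_j\chi_j^2\chi_j^1$. Hence $\partial$ commutes with
\begin{equation}\label{sl2}
T_+=\sum_j\chi^1_j\frac{\partial}{\partial\chi^2_j},\qquad
T_-=\sum_j\chi^2_j\frac{\partial}{\partial\chi^1_j}.
\end{equation}
Here and below, sums over $j$ run over one period.

The simplest integrals are $H_1=\sum_j(-1)^jc_j$ and
\[
S_1=\sum_j(-1)^j\frac{\rho_j}{g_j},\quad S_2=\sum_j\frac{\rho_j}{g_j},\quad
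S_3=\sum_j(-1)^j\gamma_j,\quad S_4=\sum_j\gamma_j .
\]
The index of $S_a$ takes the values $3,4$ in case A and $1,\dots,4$ in case B.
For the same values of $a$ there are fermionic derivations $D_a$ commuting with
$\partial$ \cite[sections 2.2 and 3.1]{GKS}. They satisfy
\[
\begin{aligned}
&D_1\gamma_j=g_j-g_{j+2},&& D_1(\rho_j/g_j)=c_{j-1}-c_j,\\
&D_3\gamma_j=c_{j+1}-c_j,&& D_3(\rho_j/g_j)=g_{j+1}-g_{j-1},
\end{aligned}
\]
and the corresponding expressions for $D_2$ and $D_4$ differ from these by
factors $\pm(-1)^j$. Summation over $j$ gives
\begin{equation}\label{DS}
D_aS_b=\pm2H_1\delta_{ab}.
\end{equation}

By a {\it rational function} we mean a polynomial in $\gamma,\rho$ with
coefficients in $\CC(c,d)$ in case A, or in $\CC(c,g)$ in case B. Its {\it body}
is its value at $\gamma=\rho=0$. Its {\it leading term} is its nonzero component
of lowest degree in $\gamma,\rho$. Let $\partial_0$ be the derivation obtained
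from $\partial$ by dropping the terms $\gamma\rho$ in $\partial c_j$. It
preserves this degree, while $\partial-\partial_0$ raises it by two. Thus
$\partial_0$ annihilates the leading term of any integral.

\subsection{Commuting integrals}

In case A one has $\partial=\{H_2,\cdot\}$ with
$H_2=\frac12\sum_j(-1)^j(L^2)_{jj}$ and the first Hamiltonian structure of
\cite{GKS},
\begin{equation}\label{pb}
\begin{aligned}
\{d_i,c_j\}&=(-1)^jd_i(\delta_{i,j+2}-\delta_{i,j}),\\
\{c_i,\rho_j\}&=(-1)^j\rho_j(\delta_{i,j-1}+\delta_{i,j}),\\
\{\rho_i,\rho_j\}&=(-1)^j(d_i\delta_{i,j+1}-d_j\delta_{i,j-1}),\\
\{\gamma_i,\gamma_j\}&=(-1)^j(\delta_{i,j+1}-\delta_{i,j-1}),
\end{aligned}
\end{equation}
where the indices are taken modulo $2m$. The functions $S_3,S_4$ are central.

Write the variation of a bosonic function as
$\delta F=\sum_j(-1)^j(\delta L\,V)_{jj}$ with a periodic difference operator
$V$. Then \p{pb} gives
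\[
\begin{aligned}
\{F,\gamma_j\}&=V_{j+2,j+1}-V_{j,j-1},\qquad
\{F,d_j\}=d_j(V_{jj}-V_{j-2,j-2}),\\
\{F,\rho_j\}&=\rho_j(V_{jj}-V_{j-1,j-1})+V_{j,j+1}d_{j+1}-V_{j-2,j-1}d_j,\\
\{F,c_j\}&=V_{j,j+2}d_{j+2}-V_{j-2,j}d_j+V_{j,j+1}\rho_{j+1}+V_{j-1,j}\rho_j .
\end{aligned}
\]
In other words, $\{F,L\}=[L,V_{<0}]_{>0}+[V_{\ge0},L]_{\le0}$, where the
subscripts refer to powers of $\Lambda$. For
\[
H_{k,l}=\frac1k\sum_j(-1)^j(L^k)_{j,j+2ml}
\]
the operator $V=L^{k-1}\Lambda^{-2ml}$ commutes with $L$, so
$\{H_{k,l},L\}=[L,V_{<0}]$. A Lax flow preserves all these supertraces.
Therefore the $H_{k,l}$ are in involution.

On the sequences with $\psi_{j+2m}=w\psi_j$, split into even and odd sites, $L$
acts by the supermatrix
\[
L(w)=\begin{pmatrix}J_0&X\\Y&J_1\end{pmatrix},\qquad
\str L(w)^k=k\sum_lH_{k,l}w^l .
\]
The blocks $X$ and $Y$ come from $\gamma\Lambda+\rho\Lambda^{-1}$. The blocks
$J_s$, $s=0,1$, are periodic Jacobi matrices, and
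\begin{equation}\label{R}
R_s\equiv\det(\lambda-J_s)=p_s(\lambda)-w-\frac{q_s}{w},\qquad
q_s=\prod_{n=1}^md_{2n+s},
\end{equation}
with monic polynomials $p_s$ of degree $m$.

For generic $w$ the matrices $J_0,J_1$ have no common eigenvalue. Hence $L(w)$
can be made block diagonal order by order in $\gamma,\rho$, and
\begin{equation}\label{ber}
\sdet(\lambda-L(w))=\exp\Bigl(-\sum_{k\ge1}\frac{\str L(w)^k}{k\lambda^k}\Bigr)
=\frac{{\cal P}_0(\lambda,w)}{{\cal P}_1(\lambda,w)} .
\end{equation}
Here ${\cal P}_s$ is monic of degree $m$ in $\lambda$, is rational in $w$, and
has the body $R_s$. Write ${\cal P}_0=\lambda^m-\sigma(w)\lambda^{m-1}+\dots$ and
define
\begin{equation}\label{gens}
\begin{gathered}
\widehat p_s(\lambda)=[w^0]\,{\cal P}_s(\lambda,w),\qquad
\widehat q_s=-[w^{-1}]\,{\cal P}_s(0,w),\\
M_l=-(\res_{w=0}+\res_{w=\infty})\,w^l\sigma(w)\,dw ,
\end{gathered}
\end{equation}
where $[w^n]$ extracts a coefficient of the expansion at $w=\infty$. The bodies
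of $\widehat p_s$, $\widehat q_s$, $M_l$ are $p_s$, $q_s$, $0$.

The absence of $\lambda^{-1},\dots,\lambda^{-m}$ from
${\cal P}_1\sdet(\lambda-L(w))$ is a linear system for the coefficients of
${\cal P}_1$. The body of its Hankel determinant is, up to sign, the resultant
of $R_0$ and $R_1$, so the determinant is invertible. Consequently a derivation
that annihilates all $H_{k,l}$ annihilates the functions \p{gens}. Applied to
$\partial$, this shows that they are integrals in both cases. In case A we apply
it first to $\{H_{k,l},\cdot\}$, and then to $\{F,\cdot\}$ with $F$ from
\p{gens}. This shows that the functions \p{gens} are in involution.

\section{Fermionic modes in a bosonic background}

\subsection{Bosonic limit}

On the fields $c_j,d_j$ the derivation $\partial_0$ gives two decoupled
$m$-periodic Toda lattices. Let $\FF$ be the field generated by $c_j,d_j$, and
$\KK$ its subfield generated by $q_0,q_1$ and the coefficients of $p_0,p_1$. In
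case B one has $q_0=q_1\equiv q$, the field $\FF$ consists of the rational
functions on this hypersurface, and $\CC(c,g)=\FF(g_0)$ with $g_0$
transcendental over $\FF$.

We use two known facts about a single $m$-periodic Toda lattice.
\begin{itemize}
\item[(a)] The map $(c,d)\mapsto(p,q)$ is dominant. The pole divisor of the
normalized Bloch function identifies its generic fibre with a Zariski open
subset of the Jacobian of the curve $w+q/w=p(\lambda)$ of genus $m-1$
\cite{Kr,vMM}.
\item[(b)] For real $c$ and positive $d$, each level set of $\sum c$ and
$\prod d$ has global Birkhoff coordinates. The Hessian of the Hamiltonian with
respect to the $m-1$ actions is positive definite where all actions are positive
\cite[Theorems 1.1 and 1.2]{HK}.
\end{itemize}

\begin{lemma}\label{L1}
The kernel of $\partial_0$ in $\FF$ is $\KK$, and $\KK$ is algebraically closed
in $\FF$.
\end{lemma}

\begin{proof}
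The second statement holds because the generic fibre in (a) is irreducible. By
(b), for any fixed values of $\sum c$ and $\prod d$ on the two sublattices, the
orbits are dense on almost every invariant torus of dimension $2m-2$. Both
$p_s,q_s$ and any $F\in\FF$ with $\partial_0F=0$ are constant on such a torus.
The codimension of the torus equals the transcendence degree of $\KK$. Hence
$dF$ is a combination of the differentials of $p_s,q_s$ on a Zariski dense set.
Thus $F$ is algebraic over $\KK$, and so $F\in\KK$.
\end{proof}

All genericity statements will be checked at the equilibrium
\begin{equation}\label{eq}
e:\qquad c_{2n}=\delta,\quad c_{2n+1}=0,\quad d_{2n}=1,\quad d_{2n+1}=\tau ,
\end{equation}
where $\delta$ is a large positive number, $\tau=2$ in case A, and $\tau=1$ in
case B.

\begin{lemma}\label{L2}
Let $f\ne0$ be meromorphic and $\Omega$ holomorphic near $e$. If
$\partial_0f=\Omega f$, then ${\rm Re}\,\Omega(e)=0$.
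\end{lemma}

\begin{proof}
The squared eigenvalues of the linearization at $e$ are
$d\,(\omega+\omega^{-1}-2)$ with $\omega^m=1$ and $d\in\{1,\tau\}$, so the
eigenvalues are purely imaginary. Write $f=U/V$ with holomorphic $U,V$, and let
$U_0,V_0$ be their lowest Taylor components. The lowest-order part of
$V\partial_0U-U\partial_0V=\Omega UV$ shows that
$U_0(t)=Ce^{\Omega(e)t}V_0(t)$, with $C\ne0$, along a generic orbit of the
linearized flow. Both $U_0(t)$ and $V_0(t)$ are nonzero quasi-polynomials with
purely imaginary exponents, and the claim follows.
\end{proof}

\subsection{Intersection points of the spectral curves}

Put $\Delta=p_0-p_1$, a polynomial of degree $m-1$. In case A the equations
$R_0=R_1=0$ are equivalent to
\[
w=\frac{q_0-q_1}{\Delta(\lambda)},\qquad
\Delta\,p_0-(q_0-q_1)-\frac{q_0\Delta^2}{q_0-q_1}=0 .
\]
In case B they are equivalent to $\Delta(\lambda)=0$ and
$w^2-p_0(\lambda)w+q=0$. Counted with multiplicity, there are therefore $r$
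intersection points $x_k=(\lambda_k,w_k)$, where
\[
r=2m-1\ \ \mbox{in case A},\qquad r=2m-2\ \ \mbox{in case B}.
\]
In case B they form pairs $k,k^*$ with $\lambda_{k^*}=\lambda_k$ and
$w_kw_{k^*}=q$.

At the equilibrium \p{eq}, the eigenvectors of $J_0(w)$ and $J_1(w)$ are
$u_{2n}=\xi^n$ and $v_{2n+1}=(\omega\xi)^n$ with $\xi^m=w$ and $\omega^m=1$.
Their eigenvalues $\delta+\xi+1/\xi$ and $\omega\xi+\tau/(\omega\xi)$ coincide
when
\begin{equation}\label{xi}
(\omega-1)\xi^2-\delta\xi+\tau/\omega-1=0 .
\end{equation}
For each $\omega\ne1$ there is a {\it large} root
$\xi\approx\delta/(\omega-1)$ and a {\it small} root
$\xi\approx(\tau/\omega-1)/\delta$. For $\omega=1$ there is one small root in
case A and no nonzero root in case B. The value of $\lambda$ and the size of $w$
determine both $\xi$ and $\omega\xi$, so we have found $r$ distinct points.

Thus at $e$, and hence generically, all intersections are transversal. Since
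$|\xi|\ne1,\sqrt\tau$, it also follows that $w_k^2\ne q_s$ and that $\lambda_k$
is a simple eigenvalue of $J_s(w_k)$. Let $\lambda^{(s)}(w)$ be the branch of
this eigenvalue and $\ell_{s,k}$ its derivative at $w_k$. The properties just
listed give
\begin{equation}\label{ell}
\ell_{0,k}\ne0,\qquad\ell_{1,k}\ne0,\qquad\ell_{0,k}\ne\ell_{1,k}.
\end{equation}

Let $\EE$ be the Galois extension of $\FF$ generated by all $\lambda_k,w_k$. We
regard it as a field of meromorphic germs at $e$. Put $\tE=\EE$ in case A and
$\tE=\EE(g_0)$ in case B. The derivation $\partial_0$ extends to $\tE$ and
annihilates $\lambda_k,w_k$.

Let $u,u^*$ and $v,v^*$ be the right and left eigenvectors of $J_0(w_k)$ and
$J_1(w_k)$ with eigenvalue $\lambda_k$, normalized by $u_0=v_1=u^*u=v^*v=1$. We
define
\begin{equation}\label{theta}
\theta_k=u^*Xv,\qquad\bar\theta_k=v^*Yu,\qquad\Omega_k=d_1v_{-1}-d_0u_{-2}.
\end{equation}

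\begin{lemma}\label{L3}
The functions $\theta_k,\bar\theta_k,S_a$ are a basis over $\tE$ of the linear
forms in $\gamma,\rho$, and
\begin{equation}\label{modes}
\partial_0\theta_k=\Omega_k\theta_k,\qquad
\partial_0\bar\theta_k=-\Omega_k\bar\theta_k .
\end{equation}
Moreover, $\Omega_k(e)=\delta+O(\delta^{-1})$ for small roots,
$\Omega_k(e)=O(\delta^{-1})$ for large roots, and $\sum_k\Omega_k(e)=m\delta$.
\end{lemma}

\begin{proof}
Mark the blocks of $L^-$ by a superscript minus. The equation
$\partial_0J_0=[J_0,J_0^-]$ and the simplicity of $\lambda_k$ give
\[
\partial_0u=(d_0u_{-2}-J_0^-)u,\qquad\partial_0u^*=u^*(J_0^--d_0u_{-2}).
\]
The same holds for $v,v^*$ with $d_1v_{-1}$ and $J_1^-$. By \p{lax},
\[
\partial_0X=J_0X^--X^-J_1+XJ_1^--J_0^-X .
\]
Since $u^*(J_0X^--X^-J_1)v=0$, the first equation \p{modes} follows. The second
is obtained in the same way.

At $e$ one has
\[
\theta_k=\frac1m\sum_{n=0}^{m-1}\omega^n
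\Bigl(\gamma_{2n}+\frac{\rho_{2n}}{\omega\xi}\Bigr),\qquad
\bar\theta_k=\frac1m\sum_{n=0}^{m-1}\omega^{-n}(\xi\gamma_{2n+1}+\rho_{2n+1}).
\]
For $\omega\ne1$ the two roots of \p{xi} differ, so these forms span all
nonconstant Fourier components of $\gamma$ and $\rho$ on both sublattices. The
constant components of $\gamma$ are $S_4\pm S_3$. Those of $\rho$ are supplied by
the root with $\omega=1$ in case A. In case B they are supplied by
$g_0(S_2+S_1)$ and $g_1(S_2-S_1)$, whose coefficients lie in $\FF$. The $4m$
forms are thus independent at $e$, and hence over $\tE$.

Finally, $\Omega_k(e)=(\tau/\omega-1)/\xi=\delta-(\omega-1)\xi$. This gives the
two estimates and shows that each $\omega$ contributes $\delta$ to the sum.
\end{proof}

\subsection{Resonances}

We call $\varepsilon\in\mathbb Z^r$ a {\it resonance} if
$\partial_0f=(\varepsilon\cdot\Omega)f$ for some nonzero $f\in\tE$, where
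$\varepsilon\cdot\Omega=\sum_k\varepsilon_k\Omega_k$. The resonances form a
group.

\begin{lemma}\label{L4}
In case A the only resonance is $0$. In case B every resonance satisfies
$\varepsilon_k=\varepsilon_{k^*}$ for all $k$, and the kernel of $\partial_0$ in
$\CC(c,g)$ is $\KK$. In both cases the $w_k$ are distinct elements of $\EE$.
\end{lemma}

\begin{proof}
By Lemma \ref{L1}, the group $G={\rm Gal}(\EE/\FF)$ coincides with the Galois
group of the points $x_k$ over $\KK$. It commutes with $\partial_0$ and permutes
the $\Omega_k$ in the same way as the $x_k$.

{\it Case A.} The functions $1,\lambda,w^{-1}$ separate points. For two distinct
points $x,x'$ of $\CC\times\CC^*$, the conditions $R_s(x)=R_s(x')=0$, $s=0,1$,
are therefore four independent affine equations for $(p_s,q_s)$. The variety of
all such $(x,x',p_s,q_s)$ is an affine bundle over an irreducible base, so it is
irreducible. This means that $G$ is doubly transitive on the $x_k$. If two of
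the $w_k$ were equal, all of them would be equal, which is false at $e$.

By double transitivity, $\mathbb Q^r$ is the sum of the trivial representation
of $G$ and one nontrivial irreducible representation. A nonzero $G$-invariant
subgroup of $\mathbb Z^r$ therefore contains either a nonzero multiple of
$(1,\dots,1)$, or a nonzero multiple of every difference of two unit vectors.
Lemmas \ref{L2} and \ref{L3} exclude both possibilities for the group of
resonances. In the second one we take one large and one small root.

{\it Case B.} Let $\lambda_1,\dots,\lambda_{m-1}$ be the roots of $\Delta$, and
put $\pi_i=p_0(\lambda_i)$. By interpolation, the field
$\KK(\lambda_1,\dots,\lambda_{m-1})$ is freely generated by $\lambda_i$,
$\pi_i$, $q$ and the coefficients of $\lambda^{m-1}$ in $p_0$ and $p_1$. The
$w_k$ are $(\pi_i\pm\sqrt{\pi_i^2-4q})/2$, so they are distinct. The
$\pi_i^2-4q$ are distinct irreducible polynomials in the free generators. Hence
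for each $k$ the group $G$ contains an element $t_k$ that exchanges
$x_k,x_{k^*}$ and fixes the other points.

Let $\partial_0f=(\varepsilon\cdot\Omega)f$, and expand $f=\sum_nf_ng_0^n$ in a
Laurent series with $f_n\in\EE$. Then
\begin{equation}\label{fn}
\partial_0f_n=\bigl(\varepsilon\cdot\Omega-n(c_0-c_{-1})\bigr)f_n .
\end{equation}
For $f_n\ne0$, the logarithmic derivative of $f_n/t_k(f_n)$ equals
$(\varepsilon_k-\varepsilon_{k^*})(\Omega_k-\Omega_{k^*})$. At $e$ one has
$w_kw_{k^*}=1$, so one root of the pair is large and the other is small. Lemmas
\ref{L2} and \ref{L3} give $\varepsilon_k=\varepsilon_{k^*}$.

If $\varepsilon=0$, then \p{fn} and Lemma \ref{L2} give $f_n=0$ for $n\ne0$,
because $c_0-c_{-1}=\delta$ at $e$. So any $f\in\FF(g_0)$ with $\partial_0f=0$
lies in $\FF$, and then in $\KK$ by Lemma \ref{L1}.
\end{proof}

\section{Integrals of motion}

\subsection{Generalized fermionic Toda lattice}

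We first compute the leading terms of the $M_l$. The computation applies to
both cases. Up to terms of degree four in $\gamma,\rho$,
\[
\log\frac{{\cal P}_0}{{\cal P}_1}=\log\frac{R_0}{R_1}
-\sum_{a,b}\frac{X_{ab}Y_{ba}}{(\lambda-\lambda_a^{(0)})(\lambda-\lambda_b^{(1)})},
\]
where $X,Y$ are written in eigenbases of $J_0,J_1$. Separating the poles at the
$\lambda^{(0)}_a$, we find that the quadratic part of $\sigma(w)$ is
$\sum_{a,b}X_{ab}Y_{ba}/(\lambda_a^{(0)}-\lambda_b^{(1)})$. As a function of
$w\in\CC^*$ it can have poles only at the zeros $w_k$ of the resultant. Since
the $w_k$ are distinct, a single pair of eigenvalues contributes to each pole.
By the residue theorem the leading term of $M_l$ is
\begin{equation}\label{lead}
\sum_{k=1}^r\frac{w_k^l}{\ell_{0,k}-\ell_{1,k}}\,\theta_k\bar\theta_k .
\end{equation}
By Vandermonde's determinant, the expressions \p{lead} with $0\le l<r$ have the
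same span over $\tE$ as the products $\theta_k\bar\theta_k$.

Let $\widehat\KK$ consist of the rational functions of
$\widehat q_0,\widehat q_1$ and the $2m$ nonleading coefficients of
$\widehat p_0,\widehat p_1$. In case B we omit $\widehat q_1$. The bodies of
these generators are algebraically independent. Hence $\widehat\KK$ is a field,
and taking the body identifies it with $\KK$.

\begin{theorem}\label{T1}
The algebra of rational integrals of the $2m$-periodic system \p{toda} is
\[
{\cal I}=\widehat\KK\,[M_0,\dots,M_{2m-2},S_3,S_4].
\]
It has dimension $2^{2m+1}$ over $\widehat\KK$ and is a maximal
Poisson-commutative algebra of rational functions for the bracket \p{pb}. Every
fermionic integral has the form $S_3F_3+S_4F_4$ with bosonic
$F_3,F_4\in{\cal I}$.
\end{theorem}

\begin{proof}
Let $F$ be a rational integral. Expand its leading term $F^\circ$ in monomials
in $\theta_k,\bar\theta_k,S_a$. For a monomial, let $\varepsilon_k$ be its degree
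in $\theta_k$ minus its degree in $\bar\theta_k$. By \p{modes}, its coefficient
$f$ satisfies $\partial_0f=-(\varepsilon\cdot\Omega)f$. Lemma \ref{L4} shows that
only $\varepsilon=0$ occurs. Thus $F^\circ$ lies in the $\tE$-algebra ${\cal N}$
generated by the $\theta_k\bar\theta_k$ and $S_a$, which has dimension
$2^{r+2}=2^{2m+1}$.

By \p{lead}, we can choose monomials $B_i$ in $M_l,S_a$ whose leading terms
$B_i^\circ$ are a basis of ${\cal N}$. Write $F^\circ=\sum_if_iB_i^\circ$. The
coefficients $f_i$ are unique. They lie in $\CC(c,d)$, because $F^\circ$ and the
$B_i^\circ$ are defined over this field. They satisfy $\partial_0f_i=0$, because
$\partial_0$ annihilates $F^\circ$ and the $B_i^\circ$. By Lemma \ref{L1},
$f_i\in\KK$.

Let $\widehat f_i\in\widehat\KK$ have the body $f_i$. Then
$F-\sum_i\widehat f_iB_i$ is an integral that either vanishes or has a leading
term of higher degree. The degree is at most $4m$, so the procedure terminates.
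Hence the $B_i$ span all integrals over $\widehat\KK$, and they are independent
because their leading terms are.

The generators commute by section 2.2. A rational function commuting with
${\cal I}$ commutes with $H_2$, so it is an integral and lies in ${\cal I}$. The
last statement holds because all generators other than $S_3,S_4$ are bosonic.
\end{proof}

Let us compare this with the Liouville count. At $\gamma=\rho=0$ and generic
$d_j$, the $(c,d)$ block of \p{pb} has rank $4m-4$ and the $\gamma$ block has
rank $2m-2$. The $\rho$ block has determinant $\pm(q_0-q_1)^2$. The bracket thus
has corank $(4|2)$, and there are $2m-2$ bosonic and $2m-1$ fermionic degrees of
freedom. Theorem \ref{T1} provides $4+(2m-2)$ commuting integrals with
independent bodies, two fermionic Casimir functions, and one nilpotent integral
for each fermionic oscillator $(\theta_k,\bar\theta_k)$. In this sense the system
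is completely integrable. The resulting $4m+1$ bosonic generators take the place
of the count of three integrals per length dimension suggested in \cite{GKS}.

\subsection{Reduction: N=4 supersymmetric Toda lattice}

In case B resonances do occur, and they correspond to further bosonic integrals.

\begin{theorem}\label{T2}
The algebra of rational integrals of the $2m$-periodic $N=4$ Toda lattice is
generated over $\widehat\KK$ by
\[
M_l,\quad T_+M_l,\quad T_-M_l\quad(0\le l\le2m-3),\qquad S_1,S_2,S_3,S_4 .
\]
It has dimension $16\cdot6^{m-1}$ over $\widehat\KK$. Every fermionic rational
integral has the form $\sum_{a=1}^4S_aF_a$ with bosonic rational integrals
$F_a$.
\end{theorem}

\begin{proof}
By Lemma \ref{L4}, the leading term of an integral contains only monomials with
$\varepsilon_k=\varepsilon_{k^*}$. They span the $\tE$-algebra ${\cal N}$
generated by the $S_a$ and by $\theta_k\bar\theta_k$, $\theta_k\theta_{k^*}$,
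$\bar\theta_k\bar\theta_{k^*}$. Each pair $k,k^*$ admits four monomials with
$\varepsilon_k=0$ and two with $\varepsilon_k=\pm1$. Hence
$\dim{\cal N}=16\cdot6^{m-1}$.

The derivations \p{sl2} are $\tE$-linear, preserve the degree, and commute with
$\partial_0$. The form $\theta_k$ involves only $\chi^1$, and $\bar\theta_k$
involves only $\chi^2$. Hence $T_+\theta_k=0$, while $T_+\bar\theta_k$ is a
nonzero linear form in $\chi^1$ with
$\partial_0T_+\bar\theta_k=-\Omega_kT_+\bar\theta_k$. Expand it in the
$\theta_i$ and $S_a$, and denote the unit vectors of $\mathbb Z^r$ by
${\bf e}_i$. A nonzero coefficient of $\theta_i$ makes ${\bf e}_k+{\bf e}_i$ a
resonance, and a nonzero coefficient of $S_a$ makes ${\bf e}_k$ a resonance.
Lemma \ref{L4} leaves only the term with $i=k^*$.

Thus $T_+(\theta_k\bar\theta_k)$ is a nonzero multiple of
$\theta_k\theta_{k^*}$. Likewise $T_-(\theta_k\bar\theta_k)$ is a nonzero
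multiple of $\bar\theta_k\bar\theta_{k^*}$. By \p{lead}, the leading terms of
the listed integrals generate ${\cal N}$. The subtraction argument of Theorem
\ref{T1} now applies with $\CC(c,g)$ in place of $\CC(c,d)$, since the kernel of
$\partial_0$ in this field is $\KK$ by Lemma \ref{L4}.
\end{proof}

\section{General solution}

In this section the fields take values in a finitely generated complex
Grassmann algebra $\GA$ with nilpotent ideal $\mathfrak n$, and ``body'' means
reduction modulo $\mathfrak n$. Objects that depend holomorphically on
parameters are extended to even values of these parameters in $\GA$ by Taylor's
formula.

A solution will be built from the following constants:
\begin{itemize}
\item monic polynomials ${\sf p}_0,{\sf p}_1$ of degree $m$ with even
coefficients, and even ${\sf q}_0,{\sf q}_1$, with ${\sf q}_0={\sf q}_1$ in
case B;
\item odd elements $\alpha_k,\bar\alpha_k$, $k=1,\dots,r$;
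\item divisors ${\cal D}_0,{\cal D}_1$ of degree $m-1$ on the curves defined
below;
\item in case B, an invertible even element $b$.
\end{itemize}
The bodies of the even data are assumed to be generic.

\subsection{Spectral curves}

Put $N_k=\alpha_k\bar\alpha_k$, $\nu_k=\mu_kN_k$ and $z_k=\lambda-\lambda_k$,
and consider the equations
\begin{equation}\label{curve}
W_s^2-({\sf p}_s+A)W_s+{\sf q}_sB=0,\qquad
A=\sum_k\frac{\nu_kw_k}{z_k},\qquad B=\prod_k\Bigl(1+\frac{\nu_k}{z_k}\Bigr).
\end{equation}
At $N_k=0$ they are the curves \p{R}. The even elements $\lambda_k,w_k,\mu_k$ of
$\GA$ are fixed as follows.

Let $A_k,B_k$ be $A,B$ with the contributions of $k$ and $k^*$ removed. In case
A all terms with the index $k^*$ are absent, here and in \p{ff}, \p{roots}.
Define $f=f_{s,k}$ and $\tilde f$, holomorphic near $\lambda_k$, by
\begin{equation}\label{ff}
f\tilde f={\sf q}_sB_k,\qquad
f+\tilde f+\nu_k\frac{f-f(\lambda_k)}{z_k}
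+\nu_{k^*}\frac{\tilde f-\tilde f(\lambda_{k^*})}{z_{k^*}}={\sf p}_s+A_k ,
\end{equation}
where the body of $f$ is the branch $w(\lambda)$ through the $k$-th intersection
point. The bodies of $f$ and $\tilde f$ differ at this point, so \p{ff} is
uniquely solvable order by order in the $N_i$. In case B,
$\tilde f=f_{s,k^*}$. We impose
\begin{equation}\label{fix}
f_{0,k}(\lambda_k)=f_{1,k}(\lambda_k)=w_k,\qquad
\mu_kw_k=f_{1,k}'(\lambda_k)-f_{0,k}'(\lambda_k).
\end{equation}
At $N_i=0$ these conditions specify a transversal intersection point and then
give $\mu_k$ explicitly. By the implicit function theorem they determine
$\lambda_k,w_k,\mu_k$ as polynomials in the $N_i$. Comparing sums and products,
we see that the two roots of \p{curve} near $\lambda_k$ are
\begin{equation}\label{roots}
f\,(1+\nu_k/z_k)\qquad\mbox{and}\qquad\tilde f\,(1+\nu_{k^*}/z_{k^*}).
\end{equation}

The discriminant of \p{curve} has $2m$ zeros $E_{s,i}$ lying over the simple
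zeros of its body. Its quotient by $\prod_i(\lambda-E_{s,i})$ is one plus a
nilpotent rational function with poles only at the $\lambda_k$. This quotient
has a rational square root, given by a finite binomial series. Hence $W_s$ is a
meromorphic function on the hyperelliptic curve
\[
\Gamma_s:\quad y^2=\prod_{i=1}^{2m}(\lambda-E_{s,i}).
\]
At the two points at infinity, $P_s$ and $Q_s$, it behaves respectively as
\begin{equation}\label{Winf}
W_s=\lambda^m(1+O(\lambda^{-1})),\qquad
W_s={\sf q}_s\lambda^{-m}(1+O(\lambda^{-1})).
\end{equation}
By \p{roots}, its finite poles lie only at the points $x_k^s$ over $\lambda_k$
on the sheet of $f_{s,k}$.

We identify neighborhoods of $x_k^0$ and $x_k^1$ by the coordinate $z_k$, and
introduce
\[
\Theta_k=\begin{pmatrix}0&\alpha_k\\\bar\alpha_k&0\end{pmatrix},\qquad
G_k=1+\frac{\Theta_k}{z_k},\qquad W=\begin{pmatrix}W_0&0\\0&W_1\end{pmatrix}.
\]

\begin{lemma}\label{L5}
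The matrix $G_kWG_k^{-1}$ is holomorphic at $z_k=0$.
\end{lemma}

\begin{proof}
Since $\Theta_k^3=0$, one has $G_k^{-1}=1-\Theta_k/z_k+\Theta_k^2/z_k^2$, and
\[
G_kWG_k^{-1}=W+(W_0-W_1)
\begin{pmatrix}N_k/z_k^2&-\alpha_k/z_k\\\bar\alpha_k/z_k&N_k/z_k^2\end{pmatrix}.
\]
The element $\nu_k$ annihilates the last matrix. By \p{roots} and \p{fix}, the
factor $W_0-W_1$ may therefore be replaced by
$f_{0,k}-f_{1,k}=-\mu_kw_kz_k+O(z_k^2)$. The off-diagonal entries are then
holomorphic. On the diagonal, the polar part $-\nu_kw_k/z_k$ cancels that of
$W$.
\end{proof}

\subsection{Baker--Akhiezer function}

We recall the bosonic construction \cite{Kr}, omitting the index $s$. For
generic ${\cal D}$ and all $t$ outside a discrete set, there is for each
$n\in\mathbb Z$ a unique function $\varphi_n(x,t)$ on $\Gamma$ with the
following properties. Its finite poles are at most simple and lie in
${\cal D}$. At $P$ it equals $\lambda^n(1+O(\lambda^{-1}))$. At $Q$ the function
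$e^{\lambda t}\varphi_n$ is meromorphic and is $O(\lambda^{-n})$. Explicitly,
\[
\varphi_n(x,t)=\exp\Bigl(\int^x(n\,\eta_0+t\,\eta_1)\Bigr)
\frac{\vartheta({\bf A}(x)+n{\bf U}+t{\bf V}+{\bf Z})\,\vartheta({\bf Z})}
{\vartheta({\bf A}(x)+{\bf Z})\,\vartheta(n{\bf U}+t{\bf V}+{\bf Z})}.
\]
Here ${\bf A}$ is the Abel map based at $P$, and ${\bf Z}$ is chosen so that
$\vartheta({\bf A}(x)+{\bf Z})$ vanishes on ${\cal D}$. The differential
$\eta_0$ has residues $-1$ at $P$ and $1$ at $Q$, and $\eta_1$ has the single
singularity $-d\lambda$ at $Q$. Their $a$-periods vanish and their $b$-periods
are $2\pi i{\bf U}$ and $2\pi i{\bf V}$. The constant of integration is fixed by
the normalization at $P$.

For a point $y$, with image $\bar y$ under the hyperelliptic involution, put
\[
C_n(x,y)=\frac{1}{\lambda(x)-\lambda(y)}\,
\frac{\varphi_n(x)\varphi_{n-1}(\bar y)-\varphi_{n-1}(x)\varphi_n(\bar y)}
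{\varphi_n(y)\varphi_{n-1}(\bar y)-\varphi_{n-1}(y)\varphi_n(\bar y)} .
\]
For $y=x_k^s$ the last denominator is invertible, since its body is the
Wronskian of two Bloch solutions with different multipliers. In $x$, this kernel
has poles in ${\cal D}$ and a simple pole with residue $1$ at $y$, and it is
regular at $\bar y$. It is $O(\lambda^{n-1})$ at $P$ and
$e^{-\lambda t}O(\lambda^{-n})$ at $Q$.

Now we couple the two curves. Let $\zeta^2=\lambda$. Denote by ${\cal V}_{i,j}$
the left $\GA$-module of rows $\phi=(\phi^0,\phi^1)$, with $\phi^s$ meromorphic
on $\Gamma_s\setminus Q_s$ and $e^{\lambda t}\phi^s$ meromorphic at $Q_s$, such
that
\begin{itemize}
\item[(i)] away from the $x_k^s$, the finite poles of $\phi^s$ are at most
simple and lie in ${\cal D}_s$;
\item[(ii)] $\phi G_k^{-1}$ is holomorphic at $z_k=0$ for each $k$;
\item[(iii)] the expansions at $P_0,P_1$ obey $\phi^0+\zeta\phi^1=O(\zeta^j)$,
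and those at $Q_0,Q_1$ obey
$e^{\lambda t}(\phi^0+\zeta^{-1}\phi^1)=O(\zeta^{-i})$.
\end{itemize}

\begin{lemma}\label{L6}
There is a unique $\psi_j\in{\cal V}_{j,j}$ with the expansions
\begin{equation}\label{exp}
\begin{aligned}
\psi_j^0+\zeta\psi_j^1&=\zeta^j(1+a_j\zeta^{-1}+\dots)&&\mbox{at }P_0,P_1,\\
e^{\lambda t}(\psi_j^0+\zeta^{-1}\psi_j^1)&=\zeta^{-j}(h_j+\dots)
&&\mbox{at }Q_0,Q_1,
\end{aligned}
\end{equation}
for some $a_j,h_j\in\GA$. The rows $\psi_i,\dots,\psi_j$ are a basis of
${\cal V}_{i,j}$.
\end{lemma}

\begin{proof}
We first show that ${\cal V}_{j,j-1}=0$. Let $\phi$ belong to this module and
take values in $\mathfrak n^l$. Modulo $\mathfrak n^{l+1}$, the components of
$\phi^s$ are functions on the body of $\Gamma_s$, and by (ii) they are regular
at the $x_k^s$. By (iii) they are $O(\lambda^{n_s-1})$ at $P_s$ and
$e^{-\lambda t}O(\lambda^{-n_s})$ at $Q_s$, where
\[
n_0=\lceil j/2\rceil,\qquad n_1=\lfloor j/2\rfloor .
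\]
They vanish by the uniqueness of $\varphi^s_{n_s}$. Induction on $l$ gives
$\phi=0$.

To construct $\psi_j$, put $\Phi_{2n}=(\varphi^0_n,0)$,
$\Phi_{2n+1}=(0,\varphi_n^1)$ and
\begin{equation}\label{psi}
\psi_j=\Phi_j+\sum_{k=1}^r\varrho_{j,k}
\begin{pmatrix}C^0_{n_0}(\cdot,x_k^0)&0\\0&C^1_{n_1}(\cdot,x_k^1)\end{pmatrix}
\end{equation}
with rows $\varrho_{j,k}(t)\in\GA^2$. Conditions (i), (iii) and \p{exp} hold for
any $\varrho_{j,k}$. Write $\psi_j=\varrho_{j,k}/z_k+y_0+y_1z_k+\dots$ near
$z_k=0$. The coefficients of $z_k^{-1},z_k^{-2},z_k^{-3}$ in $\psi_jG_k^{-1}$ are
\[
\varrho_{j,k}-y_0\Theta_k+y_1\Theta_k^2,\qquad
y_0\Theta_k^2-\varrho_{j,k}\Theta_k,\qquad\varrho_{j,k}\Theta_k^2 .
\]
Since $\Theta_k^3=0$, all three vanish if
\begin{equation}\label{lin}
\varrho_{j,k}=y_0\Theta_k-y_1\Theta_k^2 .
\end{equation}
The rows $y_0,y_1$ are affine functions of the unknowns
$\varrho_{j,1},\dots,\varrho_{j,r}$. Thus \p{lin} is a linear system whose matrix
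is the identity plus a nilpotent matrix, and it is solved by a finite geometric
series.

Uniqueness and the basis property follow by subtracting leading terms at
$P_0,P_1$ and using ${\cal V}_{i,i-1}=0$.
\end{proof}

By construction $\psi^s_j$ has the parity of $j+s$. Hence $a_j$ is fermionic and
$h_j$ is bosonic. The body of $h_j$ is the leading coefficient of
$e^{\lambda t}\varphi^s_n$ at $Q_s$, where $j=2n+s$. It is nonzero by the
uniqueness of $\varphi^s_{n+1}$.

\subsection{Solution of the periodic problem}

Equations \p{psi} and \p{lin} express $a_j$ and $h_j$ in theta functions and
their derivatives by finitely many algebraic operations. These two coefficients
determine all the fields.

\begin{theorem}\label{T3}
The functions
\begin{equation}\label{sol}
c_j=\partial\log h_j,\qquad d_j=\frac{h_j}{h_{j-2}},\qquad
\gamma_j=a_j-a_{j+2},\qquad\rho_j=-\partial a_j,
\end{equation}
with $\partial=d/dt$, form a $2m$-periodic solution of \p{toda}. In case B,
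together with $g_j=b^{(-1)^j}h_j/h_{j-1}$, they solve the periodic $N=4$ lattice.

Conversely, in either case there is a dense open set of bosonic initial data with
the following property. Every $\GA$-valued solution whose initial body lies in
this set is obtained from one of these solutions by the supersymmetry
transformations $1+\beta_aD_a$ with constant odd $\beta_a$.
\end{theorem}

\begin{proof}
{\it The equations.} Condition (ii) is preserved by $\partial$ and by
multiplication by $\lambda$. From \p{exp},
\[
\lambda\psi_j\in{\cal V}_{j-2,j+2},\qquad\partial\psi_j\in{\cal V}_{j-2,j-1},
\qquad(\partial+\lambda)\psi_j\in{\cal V}_{j,j+2}.
\]
By Lemma \ref{L6}, the first inclusion gives $L\psi=\lambda\psi$ for an operator
$L$ of the form \p{lax}. The other two give $\partial\psi=-L^-\psi$. Hence
$(\partial L-[L,L^-])\psi=0$, and \p{lax} follows from the independence of the
$\psi_j$.

The leading terms of $L\psi=\lambda\psi$ at the points $P_s$ and $Q_s$ give
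$\gamma_j$ and $d_j$ in \p{sol}. The leading term of $\partial\psi=-L^-\psi$ at
$P_s$ gives $\rho_j$, and that of $(\partial+\lambda)\psi=(L-L^-)\psi$ at $Q_s$
gives $c_j$.

{\it Periodicity.} By Lemma \ref{L5}, the row
$\psi_jWG_k^{-1}=(\psi_jG_k^{-1})(G_kWG_k^{-1})$ is holomorphic at $z_k=0$. By
\p{Winf}, $\psi_jW$ lies in ${\cal V}_{j+2m,j+2m}$ and has the normalization
\p{exp}. Hence $\psi_{j+2m}=\psi_jW$, and $L$ is periodic. In case B one also
gets $h_{j+2m}={\sf q}_0h_j$ for all $j$, so $g_j$ is periodic. The equations
for $g_j$ follow from \p{sol}.

{\it Completeness.} In both cases the data and the $\beta_a$ comprise $4m$ even
and $4m$ odd parameters. Consider the map from these parameters to the fields at
$t=0$. By the inverse function theorem for supermanifolds, it suffices to
examine this map and its differential at zero odd parameters.

There the map is the classical parametrization (a) of two Toda lattices by their
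curves and divisors, with $b$ fixing $g_0$ in case B. It is locally invertible at
generic points and covers a dense open set. It remains to show that the odd part
of the differential is invertible. We use the coordinates
$\theta_k,\bar\theta_k,S_a$ of Lemma \ref{L3}.

First let $\beta_a=0$. To first order in $\alpha,\bar\alpha$ the curves are
undeformed. On the odd sites $\psi^1$ is the Bloch vector $v$ of $J_1$. Its part
$\psi^1_{\rm ev}$ on the even sites obeys
\[
(\lambda-J_0(W_1))\,\psi^1_{\rm ev}=Xv ,
\]
and by \p{lin} it has the residue $u\alpha_k$ at $x_k^1$. We multiply this
equation by the left eigenvector of $J_0(W_1)$ with eigenvalue
$\lambda^{(0)}(W_1)$ and let $\lambda\to\lambda_k$. Together with the same
argument on $\Gamma_0$, this gives
\[
\theta_k=\Bigl(1-\frac{\ell_{0,k}}{\ell_{1,k}}\Bigr)\alpha_k,\qquad
\bar\theta_k=\Bigl(1-\frac{\ell_{1,k}}{\ell_{0,k}}\Bigr)\bar\alpha_k .
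\]
Both factors are nonzero by \p{ell}.

Next consider the direction $\beta_a$. The body $f\in\tE$ of $D_a\theta_k$ obeys
$\partial_0f=\Omega_kf$, because $D_a$ commutes with $\partial$. A unit vector is
not a resonance, so $f=0$. The same holds for $\bar\theta_k$. The variations of
the $S_b$ are given by \p{DS}. Thus the odd differential is block triangular,
and it is invertible when $H_1\ne0$.
\end{proof}

We end with a remark on scope. Theorems \ref{T1} and \ref{T2} apply in particular
to polynomial integrals, but the coefficients $F_a$ are only shown to be
rational. Theorem \ref{T3} does not cover degenerate bosonic data, such as the
$N=2$ reduction $d_{2n}=0$. Odd periods are not treated.

\end{document}
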